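\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\renewcommand{\S}{S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sg}{\mathrm{s}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{The Camassa-Holm system with indefinite energy\\ and its lightlike shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the periodic two-component Camassa-Holm system with negative coupling constant has a unique global entropy solution for every Lipschitz initial velocity and bounded initial density. This solution is stable with respect to the data and is the limit of the viscous approximations. The theorem includes the Hunter-Saxton system, for geodesics of every causal type. Because the conserved energy is indefinite, wave breaking can produce shocks: the velocity jumps, and the density acquires a point mass of the same size.
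\end{abstract}

\section{Introduction}
The subject of this paper is the periodic two-component Camassa-Holm system
\begin{align}\label{2ch}
\begin{cases}
m_t+um_x+2u_xm+\kappa\rho\rho_x=0,\\
\rho_t+(u\rho)_x=0,\\
u(0,x)=u_0(x),\quad \rho(0,x)=\rho_0(x),
\end{cases}
\qquad t>0,\quad x\in\S=\R/\mathbb Z.
\end{align}
Here $m=\gamma u-u_{xx}$ with $\gamma\ge0$, and $\kappa=\pm1$ is the coupling constant. A change of scale identifies $\gamma>0$ with the usual choice $m=u-u_{xx}$ on a circle of length $\sqrt\gamma$. The short-wave limit $\gamma=0$ is the two-component Hunter-Saxton system, and $\rho_0=0$ gives the scalar equations of the same names.

The system is integrable for both signs \cite{OR,CLZ}. Constantin and Ivanov \cite{CI} derived it with $\kappa=1$ as a shallow water model; reversing the direction of gravity gives $\kappa=-1$. The short-wave limit is related to the Gurevich-Zybin model of dark matter \cite{Pa}.

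Geometrically, \eqref{2ch} is the geodesic equation of a right-invariant metric on a semidirect product \cite{EKL}, whose quadratic form is the conserved energy $\int(\gamma u^2+u_x^2+\kappa\rho^2)\,dx$. For $\gamma=0$, the configuration space is part of a sphere if $\kappa=1$ \cite{Le}. Lenells and Wunsch \cite{LW} showed that it is part of a pseudosphere if $\kappa=-1$.

For $\kappa=1$, the continuation of solutions past wave breaking is well developed; see \cite{GHR,GHRd} for the Camassa-Holm system and \cite{Wu,GL} for the Hunter-Saxton system. That theory rests on the positivity of the energy, and it is noted in \cite{GHR} that the method does not cover $\kappa=-1$. For this sign, local well-posedness and examples of blow-up were established in \cite{ELY}. Global weak solutions of the Hunter-Saxton system were obtained in \cite{GY,LW} under pointwise conditions on the data that prevent breaking. Lenells and Wunsch treated timelike geodesics, and posed the problems of relaxing their condition and of continuing spacelike and lightlike geodesics. For $\gamma>0$ there is no explicit solution formula of their kind, and we know of no earlier result that continues general solutions past breaking. We prove global existence, uniqueness and stability for $\kappa=-1$, all $\gamma\ge0$, and all data in $W^{1,\infty}\times L^\infty$.

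Several of our tools are borrowed. The Riccati equations for $u_x\pm\rho$ and the factorization of the Jacobian come from \cite{LW}. The entropies are modelled on those of Kruzhkov \cite{Kr}, and the viscous approximation with a one-sided bound on the slope follows Xin and Zhang \cite{XZ}. Generalized characteristics were used to prove uniqueness for the scalar equations by Dafermos \cite{Da} and Jamr\'oz \cite{Ja}. The transport of measures by one-sided Lipschitz fields is studied in \cite{BJ,CJLV}, and clusters of particles are familiar from sticky particle dynamics \cite{NS}.

\subsection*{Outline of the paper}
In Section \ref{sec:entropy}, we define entropy solutions and state the main result, Theorem \ref{main}. The two signs compare as follows:
\begin{center}
\begin{tabular}{c|c|c|c}
& {\bf Energy} & {\bf Velocity after breaking} & {\bf Density after breaking}\\
\hline
$\kappa=1$ & nonnegative & continuous & square-integrable\\
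\hline
$\kappa=-1$ & indefinite & may jump & point masses at the jumps
\end{tabular}
\end{center}

In Section \ref{sec:flow}, we describe the flow of an entropy solution. Each particle obeys a pair of Riccati equations until it collapses or is absorbed by a shock.

In Section \ref{sec:unique}, we prove uniqueness and stability. The main point is that absorption by shocks does not increase the $L^1$ distance between the Jacobians of two flows, although masses of opposite signs cancel inside the shocks.

In Section \ref{sec:bounds}, we replace the energy by a convex functional which gives global bounds, uniformly in the viscosity.

In Section \ref{sec:limit}, we pass to the inviscid limit and show that shocks do form from smooth data.

\subsection*{Notation}
Functions and measures on $\S$ are identified with their periodic extensions to $\R$. Norms, and integrals without limits, are taken over one period. For a signed measure $\nu$, we write $|\nu|$ for its variation, $\|\nu\|$ for the mass of $|\nu|$, $\nu^{\ac}$ for the density of its absolutely continuous part, and $\nu^{\sg}$ for its singular part. A function of bounded variation is assigned the mean of its one-sided limits at every point, so that $(u^2/2)_x=uu_x$ as measures \cite{Vo}. We write $z^+=\max(z,0)$, use $\#$ for the push-forward, and use a dot for the time derivative.

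\section{Entropy solutions}\label{sec:entropy}
From now on, $\kappa=-1$ and $(u_0,\rho_0)\in W^{1,\infty}(\S)\times L^\infty(\S)$.

\subsection{Preliminaries}
Let $\bar u=\int u_0\,dx$. If $\gamma>0$, the mean of $u$ is conserved. If $\gamma=0$, we require it to be conserved, which fixes the frame of reference. Define periodic kernels by
$$H(x)=\frac{\sinh(\sqrt\gamma(\frac12-x))}{2\sinh(\frac12\sqrt\gamma)},\qquad K(x)=-H'(x),\qquad 0<x<1,$$
with $H(0)=0$ and $K$ continuous. For $\gamma=0$, this means $H=\frac12-x$ and $K=1$. Then $K>0$, $\int K=1$, $\int H=0$, and $H'=\delta_0-K$, $K'=-\gamma H$ as distributions. For any measure $w$ on $\S$, the functions
\begin{equation}\label{upsi}
u=\bar u+H*w,\qquad \psi=-K*w
\end{equation}
form the unique periodic solution of
$$u_x=w+\psi,\qquad \psi_x=\gamma(u-\bar u),\qquad \int u\,dx=\bar u.$$
We use $w$ as the unknown. Its initial value is $w_0=u_{0x}-\psi_0$, where $\psi_0$ is the primitive of $\gamma(u_0-\bar u)$ with mean zero.

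Since $w_x=\gamma\bar u-m$, we can integrate the first equation of \eqref{2ch} in $x$. The constant of integration can be absorbed in $w$, because adding a function of $t$ to $w$ does not change $u$. Thus \eqref{2ch} becomes
\begin{equation}\label{wrho}
w_t+\big(\tfrac12u^2\big)_{xx}=\tfrac32\gamma u^2+\tfrac12\mu,\qquad \rho_t+(u\rho)_x=0,
\end{equation}
where $\mu=u_x^2-\rho^2$. Convolving the first equation with $H$ and with $K$, we obtain
\begin{equation}\label{ueq}
u_t+\big(\tfrac12u^2\big)_x=H*\Pi,\qquad \psi_t+\tfrac12\gamma u^2=-K*\Pi,\qquad \Pi:=\gamma u^2+\tfrac12\mu.
\end{equation}
The functions $v_\pm=w\pm\rho$, with initial values $v_\pm^0$, satisfy
\begin{equation}\label{veq}
\partial_tv_\pm+u\,\partial_xv_\pm=\Ric(v_\pm),\qquad \Ric(k)=\Ric(t,x,k):=g(u)-\tfrac12(k+\psi)^2,
\end{equation}
where $g(u)=\gamma(\frac12u^2+\bar uu)$. Since $u_x=\frac12(v_++v_-)+\psi$, it follows that for any Lipschitz function $k(t)$,
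\begin{equation}\label{vk}
\partial_t(v_\pm-k)+\partial_x\big(u(v_\pm-k)\big)=\tfrac12(v_+-k)(v_--k)+\Ric(k)-\dot k.
\end{equation}

The \emph{viscous system} is obtained by putting $\eps m_{xx}$ and $\eps\rho_{xx}$ on the right-hand sides of \eqref{2ch}, with $0<\eps\le1$ and the same data. Equivalently, each equation in \eqref{wrho}--\eqref{vk} acquires on its right-hand side the term $\eps\partial_x^2$ applied to its unknown.

\subsection{The main theorem}
\begin{defn}\label{def}
Let $T<\infty$, and let $(w(t),\rho(t))$, $0\le t<T$, be a weak-$*$ right-continuous family of pairs of signed measures on $\S$, equal to $(w_0,\rho_0)$ at $t=0$. Define $u$ and $\psi$ by \eqref{upsi}. We call this family, or simply $(u,\rho)$, an entropy solution on $[0,T)$ if the following hold for some constant $M$.
\begin{enumerate}[$(a)$]
\item $\|v_\pm(t)\|\le M$ and $v_\pm(t)\le M\,dx$ for all $t$.
\item Equations \eqref{wrho} hold in the sense of distributions, where $\mu$ is a measure on $(0,T)\times\S$ with $\|\mu\|\le M$ and $\mu^{\ac}=(u_x^{\ac})^2-(\rho^{\ac})^2$.
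\item For every Lipschitz function $k:[0,T]\to\R$,
\begin{equation}\label{ent}
\partial_t|v_\pm-k|+\partial_x\big(u|v_\pm-k|\big)\le\tfrac12(M-k)|v_\pm-k|+|\dot k-\Ric(k)|
\end{equation}
in the sense of distributions on $[0,T)\times\S$, with initial value $|v^0_\pm-k(0)|$.
\item For a.e.\ $t$ and all $x$, we have $u(t,x-)-u(t,x+)=|\rho(t)(\{x\})|$.
\end{enumerate}
A global entropy solution is one that satisfies these conditions for every $T$.
\end{defn}

Multiplying \eqref{vk} by the sign of $v_\pm-k$ shows that classical solutions are entropy solutions. Condition $(d)$ says that the atoms of $(u_x,\rho)$ are \emph{lightlike} for the form $u_x^2-\rho^2$.

\begin{thm}\label{main}
Let $\gamma\ge0$ and $(u_0,\rho_0)\in W^{1,\infty}(\S)\times L^\infty(\S)$. Then the following statements hold for every $T<\infty$.
\begin{enumerate}[$(i)$]
\item The system \eqref{2ch} with $\kappa=-1$ has a global entropy solution $(u,\rho)$. It is the only entropy solution on $[0,T)$ with these data.
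\item The viscous system has a global solution $(u^\eps,\rho^\eps)$. As $\eps\to0$, we have $u^\eps\to u$ in $L^1((0,T)\times\S)$ and $\rho^\eps(t)\rightharpoonup\rho(t)$ weak-$*$ for every $t$. Moreover, $(u^\eps_x,\rho^\eps)\to(u_x^{\ac},\rho^{\ac})$ in measure on $(0,T)\times\S$.
\item The equation $\dot\varphi=u(t,\varphi)$, $\varphi(0,\xi)=\xi$, has a unique Lipschitz solution, and $\rho(t)=\varphi(t)_\#\rho_0$. For a.e.\ $t$, the singular parts of $u_x(t)$ and $\rho(t)$ are purely atomic, and $u_x^{\sg}=-|\rho^{\sg}|$.
\item Let $(\tilde u,\tilde\rho)$ be the solution with parameter $\tilde\gamma\ge0$ and data $(\tilde u_0,\tilde\rho_0)\in W^{1,\infty}\times L^\infty$, and put
$$\Delta=\|u_0-\tilde u_0\|_{W^{1,1}}+\|\rho_0-\tilde\rho_0\|_{L^1}+|\gamma-\tilde\gamma|.$$
Then
\begin{equation}\label{stab}
\sup_{t<T}\|\varphi(t)-\tilde\varphi(t)\|_{W^{1,1}}+\int_0^T\|u(t)-\tilde u(t)\|_{L^2}^2\,dt\le C\Delta,
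\end{equation}
where $C$ depends only on $T$ and on upper bounds for $\gamma$, $\tilde\gamma$ and the $W^{1,\infty}\times L^\infty$ norms of the data.
\end{enumerate}
\end{thm}

\begin{rem}
1. By $(i)$, the entropy solution continues the classical one. By $(iv)$, the short-wave limit $\gamma\to0$ remains valid after breaking.

2. If $\gamma=0$ and $\rho_0=u_{0x}$, then $v_-^\eps=0$ and $u^\eps$ solves the viscous Burgers equation. By $(ii)$, $u$ is Kruzhkov's solution of $u_t+uu_x=0$. Thus ordinary shock waves already occur among the lightlike geodesics of \cite{LW}.
\end{rem}

\section{The geometry of the flow}\label{sec:flow}
We fix an entropy solution on $[0,T)$. In this section and the next, $C$ denotes constants depending only on $T$ and on upper bounds for $M$, $\gamma$, $|\bar u|$ and $\|v_\pm^0\|_{L^\infty}$.

\subsection{Preliminaries}
By $(a)$, the functions $u$ and $\psi$ are bounded, $\psi$ is Lipschitz in $x$, and
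\begin{equation}\label{osl}
u_x+|\rho|\le L:=(1+\|K\|_{L^\infty})M.
\end{equation}
By Filippov's existence theorem \cite{Fi}, each $\xi\in\R$ is the starting point of a Lipschitz curve $\varphi(\cdot,\xi)$ such that
\begin{equation}\label{fil}
u(t,\varphi+)\le\dot\varphi\le u(t,\varphi-)\qquad\text{for a.e.\ }t.
\end{equation}
The bound \eqref{osl} shows that this curve is unique and that
\begin{equation}\label{lip}
0\le\varphi(t,\xi_2)-\varphi(t,\xi_1)\le e^{L(t-s)}\big(\varphi(s,\xi_2)-\varphi(s,\xi_1)\big),\qquad s\le t,\quad \xi_1<\xi_2.
\end{equation}
Also $\varphi(t,\xi+1)=\varphi(t,\xi)+1$. We put
$$U=u(t,\varphi),\qquad \Psi=\psi(t,\varphi),\qquad \Xi(t,\xi)=\int_0^t\Psi(s,\xi)\,ds.$$

\begin{lem}\label{tubelem}
Let $\xi_1<\xi_2$, and let $\Omega(s)$ be the open interval $(\varphi(s,\xi_1),\varphi(s,\xi_2))$. For every Lipschitz function $k$ and every $t<T$,
\begin{equation}\label{tube}
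|v_\pm(t)-k(t)|(\Omega(t))\le e^{cT}\bigg(\int_{\xi_1}^{\xi_2}|v^0_\pm-k(0)|\,d\xi+\int_0^t\!\!\int_{\Omega(s)}|\dot k-\Ric(k)|\,dx\,ds\bigg),
\end{equation}
where $c=\frac12(M+\|k\|_{L^\infty})$.
\end{lem}
\begin{proof}
Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Write $\varphi_i=\varphi(s,\xi_i)$ and set
\begin{equation}\label{zeta}
\zeta_\delta(s,x)=\chi\Big(\frac{x-\varphi_1}{\delta e^{Ls}}\Big)\,\chi\Big(\frac{\varphi_2-x}{\delta e^{Ls}}\Big).
\end{equation}
For a.e.\ $s$, \eqref{osl} and \eqref{fil} give $u(s,x)\le\dot\varphi_1+L(x-\varphi_1)$ for $x>\varphi_1$, and $u(s,x)\ge\dot\varphi_2-L(\varphi_2-x)$ for $x<\varphi_2$. Hence $(\partial_s+u\partial_x)\zeta_\delta\le0$.

The function $e^{-cs}\zeta_\delta$ is smooth in $x$ and Lipschitz in $s$, so it can be used in \eqref{ent} by mollification in time. This bounds $\int_\R\zeta_\delta(t)\,d|v_\pm(t)-k(t)|$ by the right-hand side of \eqref{tube} for a.e.\ $t$. By right continuity and lower semicontinuity, the bound holds for all $t$. Now let $\delta\to0$.
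\end{proof}

Taking $k=0$ and using \eqref{lip}, we find
\begin{equation}\label{mass}
(|u_x(t)|+|\rho(t)|)(\Omega(t))\le C(\xi_2-\xi_1).
\end{equation}

\subsection{Surviving particles}
Call $\xi$ \emph{regular} if it is a Lebesgue point of $v_+^0$ and $v_-^0$, and if $\varphi(t,\cdot)$ is differentiable at $\xi$ for every rational $t\in[0,T)$. Almost every $\xi$ is regular. Define the \emph{lifetime} of a regular point by
$$\tau(\xi)=\sup\{t\in\mathbb Q\cap[0,T):\ \varphi_\xi(t,\xi)>0\},$$
and put $\tau=0$ at all other points.

\begin{lem}\label{surv}
Let $t<\tau(\xi)$. Then the solutions $V_\pm(s,\xi)$ of
\begin{equation}\label{ric}
\dot V_\pm=g(U)-\tfrac12(V_\pm+\Psi)^2,\qquad V_\pm(0,\xi)=v^0_\pm(\xi),
\end{equation}
exist on $[0,t]$. Let $B_r$ be the open interval of radius $r$ about $\varphi(s,\xi)$. As $r\to0$, uniformly for $s\le t$,
\begin{equation}\label{dens}
(|u_x(s)|+|\rho(s)|)(B_r)=O(r),\qquad |v_\pm(s)-V_\pm(s,\xi)|(B_r)=o(r).
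\end{equation}
Moreover, $\varphi_\xi(t,\xi)$ exists and equals
$$J(t,\xi):=\exp\int_0^t\big(\tfrac12(V_++V_-)+\Psi\big)\,ds.$$
\end{lem}
\begin{proof}
Let $\Omega_h(s)=(\varphi(s,\xi-h),\varphi(s,\xi+h))$. There is a rational $t'>t$ with $\varphi_\xi(t',\xi)>0$. By \eqref{lip}, there is therefore $c_\xi>0$ such that
$$B_{c_\xi h}\subset\Omega_h(s)\subset B_{Ch}$$
for all $s\le t$ and all small $h$. So \eqref{mass} gives the first estimate in \eqref{dens}. In particular, $u(s,\cdot)$ is continuous at $\varphi(s,\xi)$, $\dot\varphi=U$, and $|u-U|=O(r)$ on $B_r$.

Apply \eqref{tube} to $\Omega_h$ with $k=V_\pm(\cdot,\xi)$, on any compact subinterval $[0,t'']$ of $[0,t]$ where this function exists. The first integral is $o(h)$ because $\xi$ is a Lebesgue point. The second is $O(h^2)$ because $|u-U|+|\psi-\Psi|=O(h)$ on $\Omega_h$. This proves the second estimate in \eqref{dens} on $[0,t'']$. The two estimates together bound $|V_\pm|$ independently of $t''$. Hence $V_\pm$ exists on $[0,t]$.

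Finally, \eqref{dens} shows that, uniformly in $s$ as $x\to\varphi(s,\xi)$, both one-sided limits of $u(s,\cdot)$ at $x$ have the form
$$U+\big(\tfrac12(V_++V_-)+\Psi+o(1)\big)(x-\varphi(s,\xi)).$$
Take $x=\varphi(s,\xi+h)$, use \eqref{fil}, and integrate $\partial_s\log|\varphi(s,\xi+h)-\varphi(s,\xi)|$. Letting $h\to0$ gives the formula for $\varphi_\xi$.
\end{proof}

Put $J=0$ for $t\ge\tau(\xi)$. By \eqref{lip}, $\varphi_\xi(t,\xi)=0$ if $\xi$ is regular and $t>\tau(\xi)$. Also, \eqref{lip} and $\int\varphi_\xi\,d\xi=1$ show that $t\mapsto\varphi_\xi(t)$ is continuous in $L^1$. Hence, for every $t$,
$$\varphi_\xi(t)=J(t)\quad\text{a.e.},\qquad \varphi(t)_\#(J\,d\xi)=dx.$$
In particular, $\tau>0$ a.e., the image of $\{\tau>t\}$ under $\varphi(t)$ has full measure, and $v_\pm^{\ac}(t,\varphi)=V_\pm$ a.e.\ on $\{\tau>t\}$.

For $t<\tau$, define $a_\pm=\exp\frac12\int_0^tV_\pm\,ds$ and $b_\pm=\frac12e^\Xi V_\pm a_\pm$. Then \eqref{ric} becomes linear:
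\begin{equation}\label{lin}
\dot a_\pm=e^{-\Xi}b_\pm,\qquad \dot b_\pm=\tfrac12e^{\Xi}\big(g(U)-\tfrac12\Psi^2\big)a_\pm,\qquad J=e^\Xi a_+a_-,
\end{equation}
with $a_\pm(0)=1$ and $b_\pm(0)=\frac12v_\pm^0$. Thus $a_\pm$, $b_\pm$, $J$ and their time derivatives are bounded by $C$ on $[0,\tau)$. The Wronskian $b_+a_--b_-a_+=\frac12(V_+-V_-)J$ is constant, so it equals $\rho_0$. Since $V_\pm\le M$, it follows that
\begin{equation}\label{Jdot}
\dot J\le LJ-|\rho_0|,\qquad t<\tau.
\end{equation}

So far, this subsection has used only $(a)$ and \eqref{tube}. We now use $(b)$.

\begin{lem}\label{motion}
\begin{enumerate}[$(i)$]
\item For every $\xi$, we have $\dot\varphi=U$ for a.e.\ $t$.
\item For every $t$, we have $\rho(t)=\varphi(t)_\#\rho_0$.
\item On $(0,\tau(\xi))$, the distributional time derivatives of $U(\cdot,\xi)$ and $\Psi(\cdot,\xi)$ are measures of mass at most $C$.
\end{enumerate}
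\end{lem}
\begin{proof}
Equations \eqref{ueq} follow from $(b)$. Their right-hand sides are dominated by $C\,\nu(dt)\,dx$, where $\nu$ is the time marginal of $|\Pi|$. Let $\omega_r(x)=r^{-1}\omega(x/r)$ be a standard mollifier with $\omega(0)>0$.

\smallskip\noindent
{\it Proof of $(i)$.} Test the equation for $u$ with $\theta(t)\,\omega((x-\varphi(t,\xi))/r)$, where $\theta\in C_c^\infty(0,T)$. The terms in which $\omega$ is not differentiated are $O(r)$. In the limit, we find that $\frac12u^2-\dot\varphi u$ has no jump at $\varphi(t,\xi)$ for a.e.\ $t$. If $u$ jumps there, this says that $\dot\varphi=U$. Otherwise, \eqref{fil} says so.

\smallskip\noindent
{\it Proof of $(ii)$.} Let $\xi_1<\xi_2$ have lifetimes greater than $t$. Test the equation for $\rho$ with $\omega_r*1_{\Omega(s)}$. By \eqref{dens}, $(\partial_s+u\partial_x)(\omega_r*1_{\Omega(s)})$ is bounded uniformly in $r$, and is supported in a set of $|\rho(s)|$-measure $O(r)$. Hence $\rho(t)(\Omega(t))=\int_{\xi_1}^{\xi_2}\rho_0\,d\xi$. The preimage of $\Omega(t)$ is $(\xi_1,\xi_2)$, and the admissible endpoints of $\Omega(t)$ are dense. This proves $(ii)$.

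\smallskip\noindent
{\it Proof of $(iii)$.} Let $t<\tau(\xi)$, and center $\omega_r$ at $\varphi(s,\xi)$. On $(0,t)$,
$$\frac{d}{ds}\int_\R\omega_ru\,dx=\int_\R\omega_r(U-u)\,du_x+\int_\R\omega_r\,H*\Pi.$$
The first term is $O(r)$ by \eqref{dens}, and the second is a measure in $s$ of mass at most $C$. Let $r\to0$. The argument for $\Psi$ is the same, with the first term replaced by the bounded function $\int_\R\omega_r(U\psi_x-\frac12\gamma u^2)\,dx$.
\end{proof}

\subsection{Clusters}
A \emph{cluster} at time $t$ is a maximal open arc $I\subset\S$ on which $\varphi(t,\cdot)$ is constant. Every cluster has two distinct endpoints $\xi_-(I)$ and $\xi_+(I)$, and different clusters have disjoint closures. Let $\mathcal I_t$ be the family of clusters and $\mathcal C_t$ their union. By Lemma \ref{surv}, a point with $\tau>t$ lies in the closure of no cluster. Write $\rho_0(I)=\int_I\rho_0\,d\xi$ and
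$$D_t=\frac12\sum_{I\in\mathcal I_t}|\rho_0(I)|\,\big(\delta_{\xi_-(I)}+\delta_{\xi_+(I)}\big),\qquad \|D_t\|\le\|\rho_0\|_{L^1}.$$
The next result says that a cluster absorbs length through each endpoint at the rate $\frac12|\rho_0(I)|$, and that $J$ jumps to zero in no other way.

\begin{prop}\label{clus}
For every bounded Borel function $f$,
\begin{equation}\label{death}
\int_{\{0<\tau<T\}}f(\tau(\xi),\xi)\,J(\tau(\xi)-,\xi)\,d\xi=\int_0^T\!\!\int f(t,\xi)\,D_t(d\xi)\,dt.
\end{equation}
Moreover, for a.e.\ $t$:
\begin{enumerate}[$(i)$]
\item $u_x^{\sg}(t)=-|\rho^{\sg}(t)|$, and this measure is purely atomic;
\item $\mathcal C_t\subset\{\tau<t\}$, and $\rho_0=0$ a.e.\ on $\{\tau\le t\}\setminus\mathcal C_t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D$ be the measure defined by the left-hand side of \eqref{death}. Then, as distributions, $\partial_tJ=1_{\{t<\tau\}}\dot J-D$. On the other hand, $\partial_tJ=\partial_\xi U$ by Lemma \ref{motion}.

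Fix $t$ for which $(d)$ holds, and split $u=u^c+u^j$ on $\R$ into its continuous part and its jump part. By \eqref{mass}, $u^c\circ\varphi$ is Lipschitz in $\xi$ with constant $C$. By $(d)$ and Lemma \ref{motion}$(ii)$, each jump of $u$ is located at the image of a cluster $I$ and has size $|\rho_0(I)|$, and each cluster with $\rho_0(I)\neq0$ gives such a jump. Since $u$ takes the mean value at a jump, $\partial_\xi(u^j\circ\varphi)=-D_t$. Hence
$$1_{\{t<\tau\}}\dot J\,dt\,d\xi-D=\partial_\xi(u^c\circ\varphi)\,dt\,d\xi-D_t\,dt.$$
Both $D$ and $D_t\,dt$ are singular with respect to $dt\,d\xi$: the first lives on the graph of $\tau$, and the second on a set with countable time sections. Comparing singular parts proves \eqref{death}.

Comparing absolutely continuous parts gives $u^c_x=\varphi(t)_\#(1_{\{\tau>t\}}\dot J\,d\xi)$ for a.e.\ $t$. This measure is absolutely continuous because $J>0$ on $\{\tau>t\}$. So $u_x^{\sg}$ is purely atomic. Since $|\rho^{\sg}|\le-u_x^{\sg}$ by \eqref{osl}, assertion $(i)$ follows from $(d)$.

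Let $Z$ be the set of points with $\tau\le t$ that lie in the closure of no cluster. The map $\varphi(t)$ is injective on $Z$, its image $\varphi(t,Z)$ is a null set, and the preimage of this image is $Z$. So $\varphi(t)_\#(1_Z\rho_0)$ is a part of $\rho^{\sg}$ without atoms. By $(i)$ it vanishes, and hence $\rho_0=0$ a.e.\ on $Z$.

Finally, exclude the countably many times at which two curves with rational starting points first meet. If $\xi\in\mathcal C_t$, a rational interval about $\xi$ has then collapsed at some time $s<t$. Thus $\tau(\xi)\le s<t$.
\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

\subsection{Two families of arcs}
Let $\mathcal I$ and $\tilde{\mathcal I}$ be two families of open arcs in $\S$ of length less than one, with unions $\mathcal C$ and $\tilde{\mathcal C}$. Suppose that within each family the closures are disjoint. Call an endpoint of an arc \emph{free} if it lies in the closure of no arc of the other family, and \emph{covered} if it lies in an arc of the other family. For an arc $I$ of either family, let $n(I)$ be the number of its free endpoints minus the number of its covered endpoints.

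\begin{lem}\label{arcs}
For any $\rho_0,\tilde\rho_0\in L^1(\S)$,
$$\frac12\sum_{I\in\mathcal I}n(I)|\rho_0(I)|+\frac12\sum_{\tilde I\in\tilde{\mathcal I}}n(\tilde I)|\tilde\rho_0(\tilde I)|\le\int_{\tilde{\mathcal C}\setminus\mathcal C}|\rho_0|+\int_{\mathcal C\setminus\tilde{\mathcal C}}|\tilde\rho_0|+2\|\rho_0-\tilde\rho_0\|_{L^1}.$$
\end{lem}
\begin{proof}
Let $I\in\mathcal I$ have $n(I)>0$. Then $I$ has no covered endpoint, so every $\tilde I\in\tilde{\mathcal I}$ that meets $I$ is contained in $I$. Such an arc shares at most $2-n(I)$ endpoints with $I$. The shared endpoints are not free and the others are covered. Therefore $n(\tilde I)\le-n(I)$. By the triangle inequality and $n(I)\le2$,
$$\frac12n(I)|\rho_0(I)|\le-\frac12\sum_{\tilde I\subset I}n(\tilde I)|\tilde\rho_0(\tilde I)|+\int_{I\setminus\tilde{\mathcal C}}|\tilde\rho_0|+\int_I|\rho_0-\tilde\rho_0|.$$
Sum over these $I$, and add the same inequality with the families interchanged. Each arc with $n<0$ appears at most once on the right, and the lemma follows.
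\end{proof}

\subsection{The stability estimate}
\begin{thm}\label{uniq}
Any two entropy solutions on $[0,T)$ satisfy \eqref{stab}, with a constant $C$ as in Section \ref{sec:flow}. If $\Delta=0$, they coincide.
\end{thm}
\begin{proof}
Quantities belonging to the second solution carry a tilde. Put $Y=\varphi-\tilde\varphi$, $Z=\Xi-\tilde\Xi$, and
$$d(t)=\sup_{s\le t}\big(\|Y(s)\|_{L^\infty}+\|Z(s)\|_{L^\infty}+\|J(s)-\tilde J(s)\|_{L^1}\big),\qquad \beta(t)=\Delta+\int_0^td(s)\,ds.$$
The function $\vartheta=\sum_\pm|v_\pm^0-\tilde v_\pm^0|$ satisfies $\int\vartheta\,d\xi\le C\Delta$. We will show that $d\le C\beta$.

\smallskip\noindent
{\it Step 1: Particles that survive in both solutions.} Let $t<\min(\tau(\xi),\tilde\tau(\xi))$, and let $\Gamma(t)=\frac12\int_0^t(g(U)-\frac12\Psi^2)\,ds$. We have
$$U^2-\tilde U^2=(U+\tilde U)\dot Y,\qquad \Psi^2-\tilde\Psi^2=(\Psi+\tilde\Psi)\dot Z.$$
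Integrating by parts in time and using Lemma \ref{motion}$(iii)$, we obtain $|\Gamma-\tilde\Gamma|(t)\le C(\Delta+d(t))$. By \eqref{lin}, with the index $\pm$ omitted,
$$b-\tilde b=\tfrac12(v^0-\tilde v^0)+\int_0^te^\Xi a\,d(\Gamma-\tilde\Gamma)+\int_0^t\big(e^\Xi a-e^{\tilde\Xi}\tilde a\big)\,d\tilde\Gamma.$$
The functions $e^\Xi a$ and $\tilde\Gamma$ are Lipschitz in time. Another integration by parts therefore gives
$$|b-\tilde b|(t)\le C\Big(\vartheta+\Delta+d(t)+\sup_{s\le t}|a-\tilde a|(s)\Big).$$
Also $|a-\tilde a|(t)\le C\int_0^t(|b-\tilde b|+d)\,ds$. Gronwall's inequality yields $|a-\tilde a|\le C(\vartheta+\beta)$, and hence
\begin{equation}\label{both}
|J-e^Z\tilde J|(t,\xi)\le C\big(\vartheta(\xi)+\beta(t)\big),\qquad t<\min(\tau,\tilde\tau).
\end{equation}

\smallskip\noindent
{\it Step 2: Particles that survive in only one solution.} Let
$$E(t)=\int_{\{\tilde\tau\le t<\tau\}}J(t)\,d\xi+\int_{\{\tau\le t<\tilde\tau\}}\tilde J(t)\,d\xi\le d(t).$$
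If $0<\tilde\tau<\tau$ and $\tilde\tau\le t$, then \eqref{Jdot} and \eqref{both} give
\begin{align*}
J(t)&\le J(\tilde\tau)+\int_{\tilde\tau}^{\min(t,\tau)}(LJ-|\rho_0|)\,ds-1_{\{\tau\le t\}}J(\tau-),\\
J(\tilde\tau)&\le\big(1+Cd(\tilde\tau)\big)\tilde J(\tilde\tau-)+C\big(\vartheta+\beta(t)\big).
\end{align*}
Integrate over these $\xi$ and apply \eqref{death} to both solutions. The term containing $d(\tilde\tau)$ contributes at most $C\int_0^td(s)\|\tilde D_s\|\,ds\le C\beta(t)$, and the term $LJ$ at most $L\int_0^tE\,ds\le C\beta(t)$. Thus
$$\int_{\{\tilde\tau\le t<\tau\}}J(t)\,d\xi\le C\beta(t)+\int_0^t\bigg(\tilde D_s(\{\tau>s\})-D_s(\{\tilde\tau<s\})-\int_{\{\tilde\tau<s<\tau\}}|\rho_0|\,d\xi\bigg)ds.$$

Consider the families $\mathcal I_s$ and $\tilde{\mathcal I}_s$ for a.e.\ $s$. An endpoint of an arc of $\tilde{\mathcal I}_s$ with $\tau>s$ is free. By Proposition \ref{clus}$(ii)$, a covered endpoint of an arc of $\mathcal I_s$ has $\tilde\tau<s$, and
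$$\int_{\{\tilde\tau<s<\tau\}}|\rho_0|\,d\xi\ge\int_{\tilde{\mathcal C}_s\setminus\mathcal C_s}|\rho_0|\,d\xi.$$
Now add the inequality with the two solutions interchanged. By Lemma \ref{arcs}, the sum of the two integrands is at most $2\|\rho_0-\tilde\rho_0\|_{L^1}$. So $E\le C\beta$. Together with \eqref{both}, this shows that
\begin{equation}\label{Yxi}
Y_\xi=(e^Z-1)\tilde J+f_1,\qquad \|f_1(t)\|_{L^1}\le C\beta(t).
\end{equation}

\smallskip\noindent
{\it Step 3: An elliptic system for $Y$ and $Z$.} Let $P=\int_0^t(U-\bar u)J\,ds$. Then $\Xi_\xi=\gamma P$ and $\int P\,d\xi=0$. Integration by parts gives
$$\int_0^t(U-\tilde U)\tilde J\,ds=\tilde J(t)Y(t)+1_{\{\tilde\tau\le t\}}\tilde J(\tilde\tau-)Y(\tilde\tau)-\int_0^{\min(t,\tilde\tau)}Y\,\partial_s\tilde J\,ds.$$
By \eqref{death}, the last two terms have $L^1$ norm at most $C\beta(t)$. The remaining terms in $P-\tilde P$ contain a factor $J-\tilde J$, integrated in time, or the difference of the two means. Hence $\|P-\tilde P-\tilde JY\|_{L^1}\le C\beta$, and so
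\begin{equation}\label{Zxi}
Z_\xi=\gamma\tilde JY+f_2,\qquad \|f_2(t)\|_{L^1}+\Big|\int\tilde JY\,d\xi\Big|\le C\beta(t).
\end{equation}

Fix $t$ and let $N=\|Y\|_{L^\infty}+\|Z\|_{L^\infty}$. Since $Y$ and $Z$ are periodic and Lipschitz,
$$0=\int(YZ)_\xi\,d\xi=\int\tilde J\big(Z(e^Z-1)+\gamma Y^2\big)\,d\xi+\int(Zf_1+Yf_2)\,d\xi.$$
The function $Z$ is bounded and $\tilde J$ is a probability density, so $\int\tilde J|Z|\,d\xi\le C\sqrt{\beta N}$. Equations \eqref{Yxi} and \eqref{Zxi} now bound $\|Y_\xi\|_{L^1}$, $\|Y\|_{L^\infty}$, $\|Z_\xi\|_{L^1}$ and $\|Z\|_{L^\infty}$, in this order, by $C(\beta+\sqrt{\beta N})$. It follows that $N+\|Y_\xi\|_{L^1}\le C\beta$. Hence $d\le C\beta$, and Gronwall's inequality gives $d\le C\Delta$.

\smallskip\noindent
{\it Step 4: The velocity.} As in Step 1,
$$\int_0^{\min(\tau,\tilde\tau)}(U-\tilde U)^2\,ds=\int_0^{\min(\tau,\tilde\tau)}(U-\tilde U)\dot Y\,ds\le C\Delta.$$
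Together with $E\le C\Delta$, this gives $\int_0^T\!\int(U-\tilde U)^2J\,d\xi\,dt\le C\Delta$. Since $|Y|\le C\Delta$, we also have
$$\int|\tilde u(\tilde\varphi)-\tilde u(\varphi)|^2J\,d\xi\le C\int|\tilde u_x|\big([x-C\Delta,x+C\Delta]\big)\,dx\le C\Delta.$$
As $\|u-\tilde u\|_{L^2}^2=\int|U-\tilde u(\varphi)|^2J\,d\xi$, these two bounds complete the proof of \eqref{stab}.

If $\Delta=0$, then $\varphi=\tilde\varphi$ and $\Xi=\tilde\Xi$. Hence $\rho=\tilde\rho$, and $(u,\psi)=(\tilde u,\tilde\psi)$ a.e. By right continuity, $w=\tilde w$ at all times.
\end{proof}

\section{Global bounds}\label{sec:bounds}
We now turn to the viscous system. Let $\Sigma_0=\operatorname{ess\,sup}(u_{0x}+|\rho_0|)$. Then $\|\rho_0\|_{L^1}\le\Sigma_0$ and $\|u_0-\bar u\|_{L^\infty}\le\Sigma_0$.

\begin{prop}\label{bounds}
The viscous system has a unique global solution for which $v_\pm^\eps$ is bounded on bounded time intervals, and this solution is smooth for $t>0$. For each $T$ there is a constant $M$, depending only on $T$ and on upper bounds for $\gamma$, $|\bar u|$ and $\Sigma_0$, such that
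$$v^\eps_\pm\le M,\qquad \|v^\eps_\pm(t)\|_{L^1}\le M\quad(t\le T),\qquad \int_0^T\!\!\int|\mu^\eps|\,dx\,dt\le M.$$
\end{prop}
\begin{proof}
We omit the index $\eps$. Write the viscous form of \eqref{vk} with $k=0$ by Duhamel's formula. The contraction principle in $L^\infty$ gives a unique local solution, which is smooth for $t>0$ and continues as long as it stays bounded. Moreover, $v_\pm(t)-e^{\eps t\partial_x^2}v^0_\pm\to0$ uniformly as $t\to0$. We work on the part of $[0,T]$ where the solution exists. All constants in Steps 1--3 have the dependence stated for $M$.

\smallskip\noindent
{\it Step 1: A one-sided bound.} By \eqref{ueq} and \eqref{veq}, the functions $p_\pm=u_x\pm\rho=v_\pm+\psi$ satisfy
\begin{equation}\label{peq}
\partial_tp_\pm+u\,\partial_xp_\pm=F-\tfrac12p_\pm^2+\eps\partial_x^2p_\pm,\qquad F:=\gamma u^2-K*\Pi.
\end{equation}
Let $\sigma=\max(p_+,p_-)=u_x+|\rho|$ and $\Sigma(t)=\max_x\sigma\ge0$. The equation for $\rho$ gives $\|\rho(t)\|_{L^1}\le\Sigma_0$. Furthermore,
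\begin{equation}\label{mulow}
\mu=\sigma(\sigma-2|\rho|)\ge-2\Sigma|\rho|.
\end{equation}
Therefore $F\le\gamma\|u\|_{L^\infty}^2+\|K\|_{L^\infty}\Sigma_0\Sigma$. This is linear in $\Sigma$, whereas the damping in \eqref{peq} is quadratic. So the maximum principle gives
\begin{equation}\label{Fup}
\Sigma(t)^2+\max_xF(t,x)\le C\Big(1+\sup_{s\le t}\|u(s)\|^2_{L^\infty}\Big).
\end{equation}

\smallskip\noindent
{\it Step 2: A substitute for the energy.} For a constant $\Lambda>0$ to be chosen, let
$$y=(\sigma+\Lambda)^+,\qquad z=(-\sigma-\Lambda)^+,\qquad \mathcal E=\int(\gamma u^2+y^2-\Lambda^2)\,dx.$$
We have $y^2-\Lambda^2-2\Lambda\sigma\ge(\sigma^+)^2$ and $\int\sigma\,dx\ge0$. Hence $\mathcal E\ge\int(\sigma^+)^2dx$, and
$$\|u-\bar u\|_{L^\infty}\le\int(u_x)^+dx\le\sqrt{\mathcal E}.$$
Put $\mathcal E^*(t)=1+\sup_{s\le t}\mathcal E(s)$. By \eqref{Fup}, there are constants $C_1$ and $C_2$, independent of $\Lambda$, such that
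\begin{equation}\label{C1C2}
F\le C_1\mathcal E^*,\qquad \mathcal E^*(0)\le C_2(1+\Lambda).
\end{equation}

The quantity $y^2$ is a convex function of $(p_+,p_-)$. Mollifying this function and using \eqref{peq}, we get
$$\frac{d}{dt}\int y^2\,dx\le\int\big(u_xy^2+2yF-y\sigma^2\big)\,dx.$$
Since $\gamma H=-K'$, the first equation in \eqref{ueq} gives
$$\frac d{dt}\int\gamma u^2\,dx\le2\int u_x\,K*\Pi\,dx=-2\int u_xF\,dx.$$
Add these inequalities and subtract the vanishing quantities $\Lambda\int(2F+\mu)\,dx$ and $\Lambda^2\int u_x\,dx$. Since $y-\Lambda-u_x=|\rho|+z$, the result is
$$\dot{\mathcal E}\le\int\big(u_xy^2-y\sigma^2-\Lambda\mu-\Lambda^2u_x\big)\,dx+2\int F(|\rho|+z)\,dx.$$
Substitute $u_x=\sigma-|\rho|$ and $\mu=\sigma(\sigma-2|\rho|)$. The first integrand equals
$$-|\rho|\sigma^2\quad\text{if }\sigma\ge-\Lambda,\qquad -\Lambda|\sigma|z+\Lambda|\rho|(2\sigma+\Lambda)\quad\text{if }\sigma<-\Lambda.$$
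In both cases it is at most $-\Lambda^2z$. Hence
\begin{equation}\label{key}
\dot{\mathcal E}\le2C_1\Sigma_0\,\mathcal E^*+(2C_1\mathcal E^*-\Lambda^2)\int z\,dx.
\end{equation}
Choose $\Lambda$ so large that $2C_1C_2(1+\Lambda)e^{2C_1\Sigma_0T}<\Lambda^2$. As long as $2C_1\mathcal E^*\le\Lambda^2$, \eqref{C1C2} and \eqref{key} give
$$\mathcal E^*(t)\le C_2(1+\Lambda)e^{2C_1\Sigma_0t}.$$
By continuity, this holds throughout the time interval. Therefore $|u|$, $\Sigma$ and $F$ are all at most $C$.

\smallskip\noindent
{\it Step 3: The remaining bounds.} Since $\Ric(k)\le g(u)$, the maximum principle for \eqref{veq} gives $v_\pm\le C$. Likewise, $\psi_t-\eps\psi_{xx}=F-\frac32\gamma u^2\le C$ gives $\psi\le C$. Thus $\int v_\pm\,dx=\int(\pm\rho_0-\psi)\,dx\ge-C$, and so $\|v_\pm\|_{L^1}\le C$. Integrating the first equation in \eqref{wrho} bounds $\iint\mu$. Together with \eqref{mulow}, this bounds $\iint|\mu|$. We have found $M$.

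\smallskip\noindent
{\it Step 4: Global existence.} By \eqref{vk}, the nonnegative functions $\alpha_\pm=M-v_\pm$ satisfy
\begin{equation}\label{alpha}
\partial_t\alpha_\pm+\partial_x(u\alpha_\pm)+\tfrac12\alpha_+\alpha_-=-\Ric(M)+\eps\partial_x^2\alpha_\pm,
\end{equation}
where $u$ and $\Ric(M)$ are bounded. Discarding the product in Duhamel's formula, we obtain
$$\|\alpha_\pm(t)\|_{L^\infty}\le C'+C'\int_0^t\big(\eps(t-s)\big)^{-1/2}\|\alpha_\pm(s)\|_{L^\infty}\,ds$$
for some constant $C'$. So the solution stays bounded on $[0,T]$.
\end{proof}

\section{Global weak solutions}\label{sec:limit}

\subsection{Preliminaries}
Fix a sequence $\eps\to0$. By \eqref{wrho} and Proposition \ref{bounds}, for $\zeta\in C^2(\S)$ the functions $t\mapsto\int\zeta w^\eps dx$ have uniformly bounded variation on bounded intervals, and the functions $t\mapsto\int\zeta\rho^\eps dx$ are uniformly Lipschitz there. By Helly's theorem and a diagonal argument, a subsequence of $(w^\eps(t),\rho^\eps(t))$ converges weak-$*$ for every $t$.

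Changing the limit of $w^\eps(t)$ at countably many times, which we call \emph{exceptional}, we obtain a right-continuous family $(w,\rho)$ satisfying $(a)$. The time $t=0$ is not exceptional. Indeed, comparison with a Riccati equation in \eqref{veq} bounds $v^\eps_\pm$ from below on a time interval independent of $\eps$, and there $\mu^\eps$ is uniformly bounded.

Let $t$ be nonexceptional. Then $\psi^\eps(t)\to\psi(t)$ uniformly. The functions $u^\eps(t,x)-Lx$ are nonincreasing and converge in the sense of distributions. Hence
\begin{equation}\label{cont}
u^\eps(t,x_\eps)\to u(t,x)\quad\text{whenever $x_\eps\to x$ and $u(t,\cdot)$ is continuous at $x$.}
\end{equation}
In particular, $u^\eps\to u$ and $\psi^\eps\to\psi$ boundedly a.e.

Fix $T$, and let $\alpha_\pm=M-v_\pm$. Integrating \eqref{alpha} gives
\begin{equation}\label{prod}
\int_0^T\!\!\int\alpha^\eps_+\alpha^\eps_-\,dx\,dt\le C,
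\end{equation}
where $C$ now denotes constants independent of $\eps$ and of the parameter $\delta$ below. We may assume that $\alpha_+^\eps\alpha^\eps_-$ converges weak-$*$ to a measure $\Theta\ge0$.

\subsection{The inviscid limit}
\begin{lem}\label{null}
For a.e.\ $t<T$, the measures $\alpha_+(t)$ and $\alpha_-(t)$ have no common atom, and $u^\eps v^\eps_\pm\rightharpoonup uv_\pm$ at time $t$. In particular, $(d)$ holds.
\end{lem}
\begin{proof}
For $0<\delta<\frac12$, let $\eta(x)=\min(\operatorname{dist}(x,\mathbb Z),\delta)$ and
\begin{align*}
Q(t)&=\iint\eta(x-y)\,\alpha^\eps_+(x)\alpha^\eps_-(y)\,dx\,dy,\\
N^\eps_\delta(t)&=\iint_{|x-y|<\delta}\Big|\int_y^x\alpha^\eps_+\Big|\,\alpha^\eps_+(x)\alpha^\eps_-(y)\,dx\,dy.
\end{align*}
Then $0\le Q\le C\delta$. Differentiate $Q$ using \eqref{alpha}. The transport terms give
$$\iint\eta'(x-y)\big(u^\eps(x)-u^\eps(y)\big)\alpha^\eps_+(x)\alpha^\eps_-(y)\,dx\,dy\le C\delta-\tfrac12N_\delta^\eps,$$
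because $u^\eps_x\le L-\frac12\alpha^\eps_+$. The viscous terms give at most $4\eps\int\alpha^\eps_+\alpha^\eps_-\,dx$, because $\eta''\le2\delta_0$. The other terms give at most $C\delta$. By \eqref{prod}, it follows that
$$\int_0^TN^\eps_\delta\,dt\le C(\delta+\eps).$$

Let $B$ be an open arc of length $\delta$, and put $m_\pm=\int_B\alpha^\eps_\pm\,dx$. A point $y\in B$ divides $m_+$ into two parts $m'$ and $m''$, and
$$\int_B\Big|\int_y^x\alpha^\eps_+\Big|\,\alpha^\eps_+(x)\,dx=\tfrac12(m'^2+m''^2)\ge\tfrac14m_+^2.$$
Thus $N^\eps_\delta\ge\frac14m_+^2m_-$. For nonexceptional $t$ and every $x$, we conclude that
$$\tfrac14\alpha_+(\{x\})^2\,\alpha_-(\{x\})\le N_\delta(t):=\liminf_{\eps\to0}N^\eps_\delta(t).$$
By Fatou's lemma, $\int_0^TN_\delta\,dt\le C\delta$. Letting $\delta\to0$, we see that there is no common atom for a.e.\ $t$. The atoms of $-u_x$ and $\rho$ are those of $\frac12(\alpha_++\alpha_-)$ and $\frac12(\alpha_--\alpha_+)$, so $(d)$ follows.

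Fix such a time, and let $j_\pm$ be weak-$*$ limits of $u^\eps\alpha^\eps_\pm$ along any further subsequence. Then $|j_\pm-u\alpha_\pm|\le C\alpha_\pm$. By \eqref{cont}, $j_\pm-u\alpha_\pm$ is concentrated on the countable jump set of $u$, and hence on the atoms of $\alpha_\pm$. These two measures are therefore mutually singular. Their sum vanishes, because
$$u^\eps(\alpha^\eps_++\alpha^\eps_-)=2(M+\psi^\eps)u^\eps-\big((u^\eps)^2\big)_x\rightharpoonup2(M+\psi)u-(u^2)_x=u(\alpha_++\alpha_-).$$
So both vanish, which proves the convergence of the fluxes.
\end{proof}

\begin{lem}\label{strong}
For every nonexceptional $t<T$, we have $v^\eps_\pm(t)\to v^{\ac}_\pm(t)$ in measure. Moreover, $\Theta^{\ac}=\alpha_+^{\ac}\alpha_-^{\ac}$.
\end{lem}
\begin{proof}
Let $\varphi$ be the Filippov flow of the limit $u$, and define $\zeta_\delta$ by \eqref{zeta}. We claim that for a.e.\ $s$,
\begin{equation}\label{sub}
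\limsup_{\eps\to0}\ \sup_x\ \big(\partial_s+u^\eps\partial_x+\eps\partial_x^2\big)\zeta_\delta\le0.
\end{equation}
Indeed, choose a continuity point $x'\in(\varphi_1,\varphi_1+\delta)$ of $u(s,\cdot)$. For $x\ge\varphi_1+\delta$,
$$u^\eps(s,x)-Lx\le u^\eps(s,x')-Lx'\longrightarrow u(s,x')-Lx'\le\dot\varphi_1-L\varphi_1.$$
This treats the first factor of $\zeta_\delta$, and the second is treated in the same way. For fixed $\delta$, the expression in \eqref{sub} is uniformly bounded.

By \eqref{vk}, the viscous solutions satisfy \eqref{ent} with the additional term $\eps\partial_x^2|v^\eps_\pm-k|$. Test this inequality with $e^{-cs}\zeta_\delta$ and use \eqref{sub}. We find that
\begin{equation}\label{tubeeps}
\limsup_{\eps\to0}\int_\R\zeta_\delta(t,x)\,|v^\eps_\pm(t,x)-k(t)|\,dx\le\text{the right-hand side of \eqref{tube}}.
\end{equation}
By lower semicontinuity and right continuity, the limit satisfies \eqref{tube} for all $t$. Hence Lemma \ref{surv} and the formulas following it apply.

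Let $t$ be nonexceptional, $\tau(\xi)>t$, and $x=\varphi(t,\xi)$. Use \eqref{tubeeps} with $k=V_\pm(\cdot,\xi)$ and the intervals $\Omega_h$. As in the proof of Lemma \ref{surv}, we obtain
$$\limsup_{\eps\to0}\int_{x-r}^{x+r}|v^\eps_\pm(t,y)-V_\pm(t,\xi)|\,dy=o(r).$$
For a.e.\ $x$, we may replace $V_\pm(t,\xi)$ here by $v_\pm^{\ac}(t,y)$, by Lebesgue's differentiation theorem. Given $\lambda>0$, Vitali's covering theorem provides finitely many disjoint arcs which cover $\S$ up to measure $\lambda$, and on whose union $\limsup\int|v^\eps_\pm-v^{\ac}_\pm|\,dy\le\lambda$. This proves convergence in measure.

Fatou's lemma now gives $\Theta^{\ac}\ge\alpha_+^{\ac}\alpha_-^{\ac}$. For the reverse inequality, test \eqref{alpha} with $\zeta_\delta$ and use \eqref{sub}. Letting $\eps\to0$ and then $\delta\to0$, we get, for nonexceptional $t$,
$$\int_{\Omega(t)}\alpha_+^{\ac}\,dx+\int_0^t\!\!\int_{\Omega(s)}\big(\tfrac12\Theta^{\ac}+\Ric(M)\big)\,dx\,ds\le\int_{\xi_1}^{\xi_2}(M-v^0_+)\,d\xi.$$
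Substitute $x=\varphi(s,\xi)$. Since $\xi_1$ and $\xi_2$ are arbitrary, for a.e.\ $\xi$ with $\tau(\xi)>t$ we have
$$\big(M-V_+(t)\big)J(t)+\int_0^t\big(\tfrac12\Theta^{\ac}+\Ric(M)\big)(s,\varphi)\,J\,ds\le M-v^0_+.$$
By \eqref{ric} and the formula for $J$, equality holds if $\Theta^{\ac}(s,\varphi)$ is replaced by $(M-V_+)(M-V_-)$. Hence these two functions agree for a.e.\ $(s,\xi)$ with $s<t<\tau(\xi)$. Letting $t$ run through a countable dense set completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit $(w,\rho)$ satisfies $(a)$ and $(d)$. By Lemma \ref{null}, we can pass to the limit in the equation for $\rho$. Since
$$\mu^\eps=\alpha^\eps_+\alpha^\eps_--(M+\psi^\eps)(\alpha^\eps_++\alpha^\eps_-)+(M+\psi^\eps)^2,$$
the equation for $w$ holds with $\mu=\Theta-(M+\psi)(\alpha_++\alpha_-)+(M+\psi)^2$. Proposition \ref{bounds} gives $\|\mu\|\le M$, and Lemma \ref{strong} gives $\mu^{\ac}=(u_x^{\ac})^2-(\rho^{\ac})^2$. This proves $(b)$.

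To prove $(c)$, write $|v^\eps_\pm-k|=2(v^\eps_\pm-k)^+-(v^\eps_\pm-k)$. The first term is uniformly bounded, so it converges in $L^1$ by Lemma \ref{strong}. Since $v_\pm^{\sg}\le0$, the limit satisfies $|v_\pm-k|=2(v_\pm^{\ac}-k)^+-(v_\pm-k)$. Together with Lemma \ref{null}, this gives
$$|v^\eps_\pm-k|\rightharpoonup|v_\pm-k|,\qquad u^\eps|v^\eps_\pm-k|\rightharpoonup u|v_\pm-k|$$
for a.e.\ $t$. Dominated convergence then yields \eqref{ent}.

Thus the limit is a global entropy solution. Uniqueness follows from Theorem \ref{uniq}, which proves $(i)$. In particular, the limit does not depend on the subsequence, which proves $(ii)$. Statement $(iii)$ follows from \eqref{lip}, Lemma \ref{motion} and Proposition \ref{clus}. Finally, $(iv)$ is Theorem \ref{uniq} with the constant $M$ of Proposition \ref{bounds}.
\end{proof}

\subsection{Formation of shocks}
For $\kappa=1$, a density bounded away from zero prevents breaking \cite{GHR}. For $\kappa=-1$, a positive density turns breaking into a permanent shock.

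\begin{cor}\label{shock}
There is a number $N_0$, depending only on upper bounds for $\gamma$, $|\bar u|$ and $\Sigma_0$, with the following property. If $\rho_0>0$ a.e.\ and $u_{0x}<-N_0$ on a set of positive measure, then $u(t)$ has a jump and $\rho(t)$ has an atom for a.e.\ $t>1$.
\end{cor}
\begin{proof}
By Proposition \ref{bounds}, $|\Psi|$ and $|g(U)|$ are bounded on $[0,2]$ in terms of the stated quantities. So if $N_0$ is large and $u_{0x}(\xi)<-N_0$, the solution $V_-$ of \eqref{ric} blows up before time $1$. By Lemma \ref{surv}, $\tau\le1$ on a set of positive measure. Since $\rho_0>0$, Proposition \ref{clus}$(ii)$ shows that there is a cluster for a.e.\ $t>1$. This cluster has positive mass, so it gives an atom of $\rho(t)$ and, by $(d)$, a jump of $u(t)$.
\end{proof}

The hypotheses are met by smooth data with $\rho_0=1$, $\bar u=0$, $u_{0x}\le1$ and sufficiently negative $\min u_{0x}$.

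\begin{rem}
For $\gamma=0$ and data in $W^{1,\infty}\times L^\infty$, Theorem \ref{main} continues the spacelike, lightlike and timelike solutions of \cite{LW} for all time, up to a change of frame and without any pointwise condition. When shocks form, the continuation leaves the space $H^1\times L^2$ in which weak solutions are defined there.
\end{rem}

\begin{rem}
We have not treated data in $H^1\times L^2$ with unbounded slope or density, nor the problem on the real line. The bound obtained from \eqref{key} grows with $T$, and we do not know whether $u$ stays bounded as $t\to\infty$ when $\gamma$ is large. The rate of convergence in Theorem \ref{main}$(ii)$ is also left open.
\end{rem}

\end{document}
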